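\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\symb}{symb}
\allowdisplaybreaks[1]

\begin{document}

\title{Elliptic Ruijsenaars operators for three species of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct six infinite families of commuting elliptic difference operators for arbitrary numbers of particles of three species. When one species is absent, they include the deformed Ruijsenaars operators of Halln\"as, Langmann, Noumi and Rosengren. We give an exact criterion for algebraic independence and prove quantum integrability with no genericity assumption on the parameters. If the step lengths are not torsion points, the whole centralizer of the Hamiltonian is commutative. A limit argument shows that the elliptic Calogero--Moser--Sutherland operator with two or three species is completely integrable for all particle numbers.
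\end{abstract}

\maketitle

\section{Introduction}

Some integrable systems of Calogero--Moser--Sutherland type contain particles of different masses. Let $\alpha_1,\alpha_2,\alpha_3$ be non-zero complex numbers with sum zero, let each of $\beta_1,\dots,\beta_N$ be one of them, and consider
\begin{equation}\label{cms}
\cL=\frac12\sum_{i=1}^N\beta_i\frac{\partial^2}{\partial x_i^2}
+\sum_{1\le i<j\le N}\frac{\alpha_1\alpha_2\alpha_3}{\beta_i\beta_j}\,\wp(x_i-x_j).
\end{equation}
With one species of particles this is the usual elliptic operator. With two it is the deformed operator of Chalykh, Feigin, Sergeev and Veselov \cite{cfv,sv}. One particle of each of the three species gives Hietarinta's operator \cite{h}, which was studied together with a difference analogue by Chalykh, Etingof and Oblomkov \cite{ceo}. The rational case with general particle numbers is due to Gaiotto and Rap\v c\'ak \cite{gr}, and Berest and Chalykh \cite{bc} proved that it is completely integrable. In the elliptic two-species case, Khodarinova \cite{kh} proved integrability when the second species has a single particle. For general particle numbers there is a gauge-theoretic approach \cite{ckl}, but integrability is recorded as unproved in \cite[App.~B]{bll}.

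In the relativistic theory, initiated by Ruijsenaars \cite{r}, the Hamiltonians are difference operators. Two-species versions were treated in \cite{sv,fs} in the trigonometric case, and the first order elliptic operators were given in \cite{ahl}. Halln\"as, Langmann, Noumi and Rosengren \cite{hlnr} found four commuting families of higher order elliptic operators for two species, with step lengths $\delta$ and $-\kappa$. They proved algebraic independence for generic $\delta$ and $\kappa$. At the trigonometric level, a third species is natural from the three vector representations of quantum toroidal $\mathfrak{gl}_1$; see \cite{z,hj}.

Here we add a third species, with step length $\kappa-\delta$, to the elliptic model. We obtain six explicit families of operators and prove that they all commute. We then remove the word ``generic'': there is an exact criterion for algebraic independence, and the model is integrable whenever its Hamiltonian is defined. This is new for two species as well. We also show that, away from torsion parameters, \emph{any} two difference operators with elliptic coefficients that commute with the Hamiltonian commute with each other. Finally, we deduce that \eqref{cms} is completely integrable.

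Several ingredients are borrowed. The shuffle product and the elements $F_a^{(k)}$ in \S\ref{coms} come from Feigin and Odesskii \cite{fo} and from \cite{fhhsy}, where Wronski relations also appear. The specialization of theta function identities to arithmetic progressions is used in \cite{ns,hlnr}. The triangular form of our Hamiltonian is modelled on tensor products of vector representations \cite{ffjmm}. This form permits an induction on the number of particles, which is our main tool for the results beyond commutativity.

We do not find generators of the centralizer, and we do not identify the principal symbols of the higher integrals of \eqref{cms}. When all three step lengths are torsion points and one that occurs has order at most $N$, the integrals we provide are just shifts by periods.

\section{Main results}

Let $\Gamma\subset\C$ be a lattice with Weierstrass functions $\sigma,\zeta,\wp$. We put $[x]=\exp(cx^2)\sigma(x)$, with $c$ arbitrary, and
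$$[x;e]_n=[x][x+e]\dotsm[x+(n-1)e].$$
A number is called \emph{torsion} if a positive integer multiple of it lies in $\Gamma$. The parameters of the model are $\ep_1,\ep_2,\ep_3$, subject to
$$\ep_1+\ep_2+\ep_3=0.$$
For $\{a,b,d\}=\{1,2,3\}$ we define the elliptic function
$$\psi_a(z)=\frac{[z-\ep_b][z-\ep_d]}{[z][z+\ep_a]}.$$

There are $N$ particles. Particle $i$ has coordinate $x_i$, species $b_i\in\{1,2,3\}$ and step length $e_i=\ep_{b_i}$. We always assume $e_i\notin\Gamma$. Let $T_i$ be the shift $x_i\mapsto x_i+e_i$ and $T^\mu=T_1^{\mu_1}\dotsm T_N^{\mu_N}$. Let $\cK$ be the field of meromorphic functions on $(\C/\Gamma)^N$, and $\cD$ the ring of finite sums $\sum_{\mu\in\Z^N}f_\mu T^\mu$ with $f_\mu\in\cK$. It has no zero divisors. The two Hamiltonians are $H=\sum_iA_i$ and $\hat H=\sum_iB_i$, where
$$A_i=\frac1{[e_i]}\prod_{j<i}\psi_{b_j}(x_i-x_j)\cdot T_i,\qquad
B_i=\frac1{[e_i]}\,T_i^{-1}\cdot\prod_{j>i}\psi_{b_j}(x_i-x_j).$$

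To define the higher operators, put
$$w_{ab}(n)=\frac{[-\ep_a;\ep_b]_n}{[\ep_b;\ep_b]_n},\qquad
\chi_{ab}(z;n)=\frac{[z-\ep_a][z+\ep_a-(n-1)\ep_b]}{[z+\ep_b][z-n\ep_b]}\qquad(a\ne b).$$
For equal indices, put $w_{aa}(0)=1$, $w_{aa}(1)=-1$, $w_{aa}(n)=0$ for $n\ge2$, and $\chi_{aa}(z;0)=\psi_a(z)$, $\chi_{aa}(z;1)=1$. For $a\in\{1,2,3\}$ and $k\ge0$, let
\begin{equation}\label{def}
H_a^{(k)}=\sum_{\mu\in\Z_{\ge0}^N,\ |\mu|=k}\ \prod_{i=1}^Nw_{ab_i}(\mu_i)
\prod_{1\le j<i\le N}\ \prod_{s=0}^{\mu_i-1}\chi_{ab_j}(x_i-x_j+se_i;\mu_j)\cdot T^\mu .
\end{equation}
Here $|\mu|=\sum\mu_i$, and terms with $\mu_i\ge2$ for a particle of species $a$ are omitted. This element of $\cD$ is defined as soon as $[se_i]\ne0$ for $1\le s\le k$ and all $i$ with $b_i\ne a$.

Let $*$ be the anti-automorphism of $\cD$ that fixes $\cK$ and inverts each $T_i$. We define $\hat H_a^{(k)}$ by replacing $j<i$ with $j>i$ in \eqref{def} and then applying $*$. Since $\chi_{ab}(z;0)=\psi_b(z)$, we have
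$$H_a^{(1)}=-[\ep_a]H,\qquad \hat H_a^{(1)}=-[\ep_a]\hat H.$$
The first two theorems hold for all parameters at which the operators involved are defined.

\begin{theorem}\label{ct}
The operators $H_a^{(k)}$ and $\hat H_b^{(l)}$, for $a,b\in\{1,2,3\}$ and $k,l\ge0$, commute pairwise. They also commute with $H$ and $\hat H$, and $[H,\hat H]=0$.
\end{theorem}

\begin{theorem}\label{wt}
For $a\ne b$ and $K\ge1$,
\begin{equation}\label{wr}
\sum_{k+l=K}[k\ep_b-l\ep_a]\,H_a^{(k)}H_b^{(l)}=0.
\end{equation}
\end{theorem}

Next comes the criterion for algebraic independence.

\begin{theorem}\label{ait}
Assume that $[ke_i]\ne0$ for $1\le i,k\le N$. Then $H_a^{(1)},\dots,H_a^{(N)}$ are algebraically independent if and only if $[k\ep_a]\ne0$ for $1\le k\le N$. In particular, they are independent if species $a$ is present.
\end{theorem}

In Appendix \ref{app} we check that, when species $3$ is absent and $(\ep_1,\ep_2)=(\delta,-\kappa)$, the $H_2^{(k)}$ are conjugate to the operators $H_{m,r}^{(k)}$ of \cite{hlnr}. This gives the following sharpening of their independence theorem.

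\begin{corollary}\label{cor}
The operators $H_{m,r}^{(k)}$, $1\le k\le m+r$, are algebraically independent whenever $[k\delta][k\kappa]\ne0$ for $1\le k\le m+r$.
\end{corollary}

These results remain true when $[x]$ degenerates to a trigonometric, hyperbolic or linear function. Indeed, the identities pass to the limit, and the proof of Theorem \ref{ait} uses nothing else.

Let $\cZ$ be the centralizer of the single operator $H$ in $\cD$.

\begin{theorem}\label{zt}
Assume that $\ep_1,\ep_2,\ep_3\notin\Gamma$ and that no $e_i$ is torsion. Then $\cZ$ is commutative, of transcendence degree $N$.
\end{theorem}

Thus $H$ lies in exactly one maximal commutative subalgebra of $\cD$. Every element of it is algebraic over $H_{b_1}^{(1)},\dots,H_{b_1}^{(N)}$.

Torsion parameters are excluded in \cite{hlnr}, since some of the higher operators have poles there. Integrability survives nevertheless.

\begin{theorem}\label{tt}
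For all parameters with $e_1,\dots,e_N\notin\Gamma$, there are $N$ algebraically independent commuting elements of $\cD$ that commute with $H$ and $\hat H$.
\end{theorem}

Our last result concerns the non-relativistic limit.

\begin{theorem}\label{nt}
Let $N\ge2$, and let $\alpha_1,\alpha_2,\alpha_3$ be any non-zero numbers with sum zero. There are $N$ commuting differential operators with coefficients in $\cK$, among them $\cL$ and $\sum_i\partial/\partial x_i$, whose principal symbols are independent of $x$ and algebraically independent.
\end{theorem}

\section{Source identities}

We need two of the identities that \cite[\S3]{hlnr} calls source identities. Write $z_{ij}=z_i-z_j$, and let $I$ run over subsets of $\{1,\dots,K\}$. Ruijsenaars \cite[Thm.~A.2]{r} proved that
\begin{equation}\label{rsi}
\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\frac{[z_{ij}-s][z_{ij}-t]}{[z_{ij}][z_{ij}-s-t]}
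\quad\text{is invariant under }k\mapsto K-k.
\end{equation}
The second identity, used by Noumi and Sano \cite{ns}, states that for $K\ge1$,
\begin{equation}\label{nsi}
\sum_I(-1)^{|I|}\Big[\sum_{j=1}^K(z_j-y_j)+|I|s\Big]
\prod_{i\in I,\,j\notin I}\frac{[z_{ij}+s]}{[z_{ij}]}
\prod_{i\in I}\prod_{j=1}^K\frac{[z_i-y_j]}{[z_i-y_j+s]}=0.
\end{equation}

We call the parameters \emph{generic} if $m\ep_1+n\ep_2\notin\Gamma$ for all integers $(m,n)\ne(0,0)$. Such parameters are dense. By continuity, it suffices to prove Theorems \ref{ct} and \ref{wt} for them. Put
$$\omega(z)=\frac{[z-\ep_1][z-\ep_2][z-\ep_3]}{[z]^3},\qquad
\phi_a(z)=\frac{[z-\ep_a][z+\ep_a]}{[z]^2}.$$
Then $\omega=\psi_a\phi_a$ and $\phi_a$ is even. Hence, for every $a$,
\begin{equation}\label{ref}
\psi_a(z-\ep_a)=\psi_a(-z),\qquad
\frac{\psi_a(z)}{\psi_a(-z)}=\frac{\omega(z)}{\omega(-z)}.
\end{equation}

\begin{lemma}
For generic parameters and $n\ge0$,
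\begin{equation}\label{wp}
(-[\ep_a])^n\prod_{0\le s<t<n}\frac{\phi_a((s-t)\ep_b)}{\omega((s-t)\ep_b)}=[\ep_b]^nw_{ab}(n).
\end{equation}
If $b\ne a$ or $n\le1$, then also
\begin{gather}
\label{cp}
\chi_{ab}(z;n)=\frac{\psi_b(z-n\ep_b)}{\prod_{t=0}^{n-1}\psi_a(t\ep_b-z)}
=\frac{\psi_b(z)}{\prod_{t=0}^{n-1}\psi_a(z-t\ep_b)},\\
\label{res}
\Res_{z=n\ep_b}\chi_{ab}(z;n)=-\Res_{z=-\ep_b}\chi_{ab}(z;n)
=-\frac{[\ep_1][\ep_2][\ep_3]}{[\ep_a][\ep_b]}\,\frac{w_{ab}(n+1)}{w_{ab}(n)}.
\end{gather}
\end{lemma}

\begin{proof}
For $b=a$ these are immediate, as $\phi_a(-\ep_a)=0$. Let $b\ne a$. Passing from $n$ to $n+1$ multiplies the left side of \eqref{wp} by the telescoping product
$$-[\ep_a]\prod_{r=1}^n\frac{[r\ep_b][r\ep_b-\ep_a]}{[(r+1)\ep_b][(r-1)\ep_b-\ep_a]}
=[\ep_b]\frac{[n\ep_b-\ep_a]}{[(n+1)\ep_b]},$$
and the right side by the same factor. The definition gives $\chi_{ab}(z;n)/\chi_{ab}(z;n+1)=\psi_a(z-n\ep_b)$, which proves the second expression in \eqref{cp}. The first follows from it by \eqref{ref}. Finally, the residue at $n\ep_b$ is $[n\ep_b-\ep_a][\ep_a+\ep_b]/[(n+1)\ep_b]$, and the two residues of the elliptic function $\chi_{ab}$ sum to zero.
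\end{proof}

\section{Commutativity and Wronski relations}\label{coms}

In this section the parameters are generic. For $\mu\in\Z_{\ge0}^N$, consider the strings
$$S_\mu^i(x)=\{x_i,\ x_i+e_i,\ \dots,\ x_i+(\mu_i-1)e_i\},$$
and let $S_\mu(x)$ be their union. We order its points string by string, and within each string as listed, and write $\prec$ for this order. Put
$$\Omega_\mu(x)=\prod_{u\prec v}\omega(u-v),\qquad A^\mu=A_1^{\mu_1}\dotsm A_N^{\mu_N}.$$
By genericity, $\Omega_\mu$ is finite and non-zero for generic $x$. Moving the shifts to the right gives
\begin{equation}\label{am}
A^\mu=\prod_i[e_i]^{-\mu_i}\prod_{j<i}\ \prod_{u\in S^i_\mu(x)}\psi_{b_j}(u-x_j-\mu_je_j)\cdot T^\mu.
\end{equation}

Let $f$ and $g$ be symmetric elliptic functions of $k$ and $l$ variables, with poles only where two variables agree modulo $\Gamma$. Their shuffle product is
$$(f\star g)(z_1,\dots,z_{k+l})=\sum_{|I|=k}f(z_I)\,g(z_{I^c})\prod_{i\in I,\,j\notin I}\omega(z_{ij}).$$
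To $f$ we attach the difference operator
$$\rho(f)=\sum_{|\mu|=k}\frac{f(S_\mu(x))}{\Omega_\mu(x)}\,A^\mu .$$

\begin{proposition}\label{hom}
We have $\rho(f)\rho(g)=\rho(f\star g)$.
\end{proposition}

\begin{proof}
Fix $\mu,\nu$ and let $\tilde x_i=x_i+\mu_ie_i$. Write $\prod_{(i,j)}$ for a product over $u\in S_\mu^i(x)$ and $v\in S_\nu^j(\tilde x)$. By \eqref{am} and \eqref{ref},
\begin{align}
\notag A^\mu A^\nu&=\prod_{j<i}\ \prod_{u\in S_\mu^i(x)}
\frac{\psi_{b_j}(u-\tilde x_j)}{\psi_{b_j}(u-\tilde x_j-\nu_je_j)}\cdot A^{\mu+\nu}\\
\label{aa}&=\prod_{j<i}\prod_{(i,j)}\frac{\omega(u-v)}{\omega(v-u)}\cdot A^{\mu+\nu}.
\end{align}
On the other hand,
$$\Omega_{\mu+\nu}(x)=\Omega_\mu(x)\,\Omega_\nu(\tilde x)
\prod_{i\le j}\prod_{(i,j)}\omega(u-v)\prod_{j<i}\prod_{(i,j)}\omega(v-u).$$
So the $(\mu,\nu)$ term of $\rho(f)\rho(g)$ equals
$$\frac{f(S_\mu(x))\,g(S_\nu(\tilde x))}{\Omega_{\mu+\nu}(x)}
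\prod_{u\in S_\mu(x),\ v\in S_\nu(\tilde x)}\omega(u-v)\cdot A^{\mu+\nu}.$$

Now evaluate $f\star g$ at $S_\lambda(x)$. Since $\omega(e_i)=0$, a subset $I$ contributes only if it meets every string in an initial segment. Then $I=S_\mu(x)$ for some $\mu$, and its complement is $S_{\lambda-\mu}(\tilde x)$. These are exactly the terms found above.
\end{proof}

We apply this to
$$F_a^{(k)}=(-[\ep_a])^k\prod_{1\le i<j\le k}\phi_a(z_{ij}).$$
By \eqref{wp}, we have $\rho(F_a^{(k)})=\sum_{|\mu|=k}U_\mu A^\mu$, where
\begin{equation}\label{um}
U_\mu=\prod_i[e_i]^{\mu_i}w_{ab_i}(\mu_i)\prod_{j<i}\ \prod_{u\in S_\mu^j(x),\ v\in S^i_\mu(x)}\frac1{\psi_a(u-v)}.
\end{equation}
Inserting \eqref{am} and the first expression in \eqref{cp}, we find that $\rho(F_a^{(k)})=H_a^{(k)}$.

Since $\omega=\psi_a\phi_a$,
$$F_a^{(k)}\star F_a^{(l)}=F_a^{(k+l)}\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\psi_a(z_{ij}).$$
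This is symmetric in $k$ and $l$, by \eqref{rsi} with $(s,t)=(\ep_b,\ep_d)$. Thus $[H_a^{(k)},H_a^{(l)}]=0$.

Next take $s=-\ep_d$ and $y_j=z_j+\ep_a$ in \eqref{nsi}. With $k=|I|$ and $l=K-k$, the summand becomes
$$[k\ep_b-l\ep_a]\left(\frac{[\ep_a]}{[\ep_b]}\right)^{k}
\prod_{i\in I,\,j\notin I}\psi_b(z_{ij})\prod_{i,j\in I,\ i<j}\frac{\phi_a(z_{ij})}{\phi_b(z_{ij})}.$$
Multiplication by $F_b^{(K)}$ gives
$$\sum_{k+l=K}[k\ep_b-l\ep_a]\,F_a^{(k)}\star F_b^{(l)}=0.$$
Applying $\rho$ proves Theorem \ref{wt}. By induction, \eqref{wr} expresses each $H_b^{(K)}$ as a polynomial in the $H_a^{(k)}$. Hence the three families without hats commute with each other. The rest of Theorem \ref{ct} is proved in \S\ref{sec}.

\section{Algebraic independence}

A prime will denote the corresponding object for the particles $2,\dots,N$. In particular, elements of $\cD'$ involve neither $x_1$ nor $T_1$. We write $O(T_1^n)$ for terms of degree at most $n$ in $T_1$. Since $\chi_{bb}(z;1)=1$, the definition \eqref{def} shows that
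\begin{equation}\label{top}
H_b^{(k)}=-H_b'^{\,(k-1)}\,T_1+O(1),\qquad b=b_1,\quad k\ge1.
\end{equation}

\begin{lemma}\label{il}
Let $L_0,\dots,L_{N-1}\in\cD$ commute. Suppose that $L_0=\pm T_1+O(1)$ and $L_j=M_jT_1^{m_j}+O(T_1^{m_j-1})$ for $j\ge1$, where $M_1,\dots,M_{N-1}\in\cD'$ are commuting and algebraically independent. Then $L_0,\dots,L_{N-1}$ are algebraically independent.
\end{lemma}

\begin{proof}
The top term of $\prod_jL_j^{\lambda_j}$ is $\pm\prod_{j\ge1}M_j^{\lambda_j}\cdot T_1^{\lambda_0+\sum_{j\ge1} m_j\lambda_j}$. These terms are linearly independent, and hence so are the monomials.
\end{proof}

We prove Theorem \ref{ait} by induction on $N$, the case $N=0$ being empty. Let $b=b_1$. The operators $H_b'^{\,(1)},\dots,H_b'^{\,(N-1)}$ are independent by the induction hypothesis. By \eqref{top} and Lemma \ref{il}, so are $H_b^{(1)},\dots,H_b^{(N)}$.

Now let $a\ne b$. The extreme terms of \eqref{wr} are $[K\ep_b]H_a^{(K)}$ and $-[K\ep_a]H_b^{(K)}$, and $[K\ep_b]\ne0$ for $K\le N$. By induction on $K\le N$,
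$$H_a^{(K)}\in\frac{[K\ep_a]}{[K\ep_b]}\,H_b^{(K)}+\C\big[H_b^{(1)},\dots,H_b^{(K-1)}\big].$$
If no $[K\ep_a]$ vanishes, this triangular change of generators is invertible. If $[K\ep_a]=0$, then $H_a^{(1)},\dots,H_a^{(K)}$ are polynomials in $K-1$ commuting elements, so they are dependent. This proves Theorem \ref{ait}.

\section{The centralizer}

We work under the hypotheses of Theorem \ref{zt}, and write $e=e_1$ and $\psi=\psi_{b_1}$. Since $e$ is not torsion, $\Gamma+\Z e$ is not discrete. Hence an elliptic function with the additional period $e$ is constant.

\begin{lemma}\label{cob}
If $f$ is elliptic and $f(x+e)-f(x)=\sum_jc_j\psi(y_j-x)$, where the sum is finite and $c_j,y_j$ are constants, then $\sum_jc_j=0$.
\end{lemma}

\begin{proof}
We have $\psi(z)=\gamma+m(\zeta(z)-\zeta(z+e))$ with $\gamma$ constant and $m=[\ep_1][\ep_2][\ep_3]/[e]^2\ne0$. Put $g(x)=m\sum_jc_j\zeta(y_j+e-x)$. Then $f-g$ changes by a constant under $x\mapsto x+e$. Its derivative is therefore elliptic with period $e$, hence constant. So $f-g$ has no poles. The residues in a period parallelogram sum to $0$ for $f$ and to $-m\sum_jc_j$ for $g$.
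\end{proof}

\begin{lemma}\label{tl}
If $L=L_nT_1^n+O(T_1^{n-1})\in\cZ$, with $L_n$ free of $T_1$, then $L_n\in\cZ'$.
\end{lemma}

\begin{proof}
Write $L=\sum_{j\le n}L_j(x_1)T_1^j$ and
$$H=\frac{T_1}{[e]}+V(x_1),\qquad V(x_1)=\sum_{i\ge2}\psi(x_i-x_1)A_i'.$$
The coefficient of $T_1^{n+1}$ in $[H,L]=0$ gives $L_n(x_1+e)=L_n(x_1)$. So $L_n$ is independent of $x_1$. The coefficient of $T_1^n$ gives
$$L_{n-1}(x_1+e)-L_{n-1}(x_1)=[e]\big(L_nV(x_1+ne)-V(x_1)L_n\big).$$
Take the coefficient of any monomial in $T_2,\dots,T_N$, and fix generic values of $x_2,\dots,x_N$. We obtain an equation of the form in Lemma \ref{cob}. The sum $\sum c_j$ is found by replacing $\psi$ with $1$ in $V$, so it is the corresponding coefficient of $[e](L_nH'-H'L_n)$. Hence $[H',L_n]=0$.
\end{proof}

We prove Theorem \ref{zt} by induction on $N$, starting from $\cZ=\C$ for $N=0$. Let $\deg$ denote the degree in $T_1$, and let $\mathcal G$ be the associated graded algebra of $\cZ$. By Lemma \ref{tl},
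$$\mathcal G\subseteq\cZ'[T_1^{\pm1}].$$
So $\mathcal G$ is a commutative domain of transcendence degree at most $N$. Put $h_k=H_{b_1}^{(k)}$ for $1\le k\le N$. These operators lie in $\cZ$ by \S\ref{coms}. Their top terms are algebraically independent, by \eqref{top} and Theorem \ref{ait}. Thus $\mathcal G$ is algebraic over the algebra generated by these top terms.

We claim that any $M\in\cZ$ that commutes with $h_1,\dots,h_N$ is central in $\cZ$. Suppose not, and let $r$ be the maximum of $\deg[M,L]-\deg L$ over all $L\in\cZ$ with $[M,L]\ne0$. The maximum exists, since these integers are at most $\deg M$. Then $[M,\cdot\,]$ induces a non-zero derivation of $\mathcal G$, of degree $r$, that kills the top terms of the $h_k$. But a derivation of a commutative domain of characteristic zero vanishes if it vanishes on a subalgebra over which the domain is algebraic. (Differentiate an equation of minimal degree.) This contradiction proves the claim.

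Taking $M=h_k$ shows that each $h_k$ is central. The claim then applies to every $M\in\cZ$, so $\cZ$ is commutative.

Its transcendence degree is at least $N$. For the opposite bound, iterate Lemma \ref{tl}: the lexicographically leading coefficient of a non-zero element of $\cZ$ is constant. Hence the elements of $\cZ$ involving only shifts with $\max|\mu_i|\le R$ form a space of dimension at most $(2R+1)^N$. If $N+1$ elements were independent, their monomials would make this dimension grow at least like $R^{N+1}$. This proves Theorem \ref{zt}.

\section{Second commutation relation}\label{sec}

We return to generic parameters. In view of Theorem \ref{zt}, it remains to show that the operators with hats commute with $H$.

First we note that
\begin{equation}\label{ab}
A_iB_j=B_jA_i,\qquad i\ne j.
\end{equation}
For $i<j$ the two operators involve disjoint sets of variables. For $i>j$, put $y=x_i-x_j+e_j$. After cancelling common factors, \eqref{ab} reads
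\begin{equation}\label{pl}
\psi_{b_j}(y-e_j)\,\psi_{b_i}(-y-e_i)=\psi_{b_i}(-y)\,\psi_{b_j}(y),
\end{equation}
which follows from \eqref{ref}. Moreover,
\begin{equation}\label{dia}
A_iB_i=\frac1{[e_i]^2}\prod_{j\ne i}\psi_{b_j}(x_i-x_j),\qquad
B_iA_i=\frac1{[e_i]^2}\prod_{j\ne i}\psi_{b_j}(x_i-e_i-x_j).
\end{equation}

\begin{proposition}\label{hp}
We have $[H_a^{(k)},\hat H]=0$.
\end{proposition}

\begin{proof}
Write $H_a^{(k)}=\sum U_\mu A^\mu$ as in \eqref{um}, and let $1_i$ be the $i$th unit vector. If $\mu_i=0$, then $U_\mu$ is independent of $x_i$, so $B_i$ commutes with $U_\mu A^\mu$ by \eqref{ab}. It therefore suffices to prove that
\begin{equation}\label{goal}
\sum_{i=1}^N\big[U_{\nu+1_i}A^{\nu+1_i},B_i\big]=0
\end{equation}
for each $\nu\in\Z_{\ge0}^N$. We may assume that $\nu_j\le1$ whenever $b_j=a$, since otherwise all terms vanish.

By \eqref{ab} and \eqref{dia}, both $A^{\nu+1_i}B_i$ and $B_iA^{\nu+1_i}$ have the form
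$$\frac1{[e_i]^2}\prod_{j<i}\psi_{b_j}(z-x_j-\nu_je_j)\prod_{j>i}\psi_{b_j}(z-x_j)\cdot A^\nu,$$
with $z=x_i+\nu_ie_i$ in the first case and $z=x_i-e_i$ in the second. They are multiplied by $U_{\nu+1_i}(x)$ and $U_{\nu+1_i}(x-e_i1_i)$, respectively. The underlying point sets are $S_\nu(x)\cup\{z\}$, with the same two values of $z$. So these factors equal
$$U_\nu(x)\,[e_i]\,\frac{w_{ab_i}(\nu_i+1)}{w_{ab_i}(\nu_i)}
\prod_{j<i}\prod_{u\in S_\nu^j(x)}\frac1{\psi_a(u-z)}
\prod_{j>i}\prod_{v\in S_\nu^j(x)}\frac1{\psi_a(z-v)}.$$
Use the first expression in \eqref{cp} for $j<i$ and the second for $j>i$. The $i$th term of \eqref{goal} becomes
$$\frac{w_{ab_i}(\nu_i+1)}{[e_i]\,w_{ab_i}(\nu_i)}\big(R_i(x_i+\nu_ie_i)-R_i(x_i-e_i)\big)\,U_\nu A^\nu,$$
where $R_i(z)=\prod_{j\ne i}\chi_{ab_j}(z-x_j;\nu_j)$. By \eqref{res}, the sum over $i$ of the factors in front of $U_\nu A^\nu$ is a constant times the sum of the residues of the elliptic function $\prod_{j=1}^N\chi_{ab_j}(z-x_j;\nu_j)$. That sum is zero.
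\end{proof}

Apply Proposition \ref{hp} to the particles in reverse order, and then apply $*$. This gives $[H,\hat H_a^{(k)}]=0$. So all six families lie in $\cZ$, and Theorem \ref{ct} follows from Theorem \ref{zt}.

\begin{remark}
This construction admits no fourth species. Suppose that each particle is given its own triple $(\ep_1,\ep_2,\ep_3)$ with sum zero and all $2\ep_a\notin\Gamma$. The term $T_iT_j^{-1}$ in $[H,\hat H]$ vanishes only if \eqref{pl} holds. This means that $\prod_a[y-\ep_a]/[y+\ep_a]$ is the same function for particles $i$ and $j$. Its zeros determine the unordered triple modulo $\Gamma$.
\end{remark}

\begin{remark}
The six families need not generate $\cZ$. Take $N=2$, $(b_1,b_2)=(1,2)$, and let $\ep_2$ tend to a non-torsion $\ep_1$. In the limit, all six families lie in $\C[H,(T_1T_2)^{\pm1}]$, where all lexicographically leading exponents satisfy $\mu_1\ge\mu_2$. The limit of $H_1^{(3)}/[\ep_2-\ep_1]$ is an element of $\cZ$ with leading exponent $(1,2)$.
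\end{remark}

\section{Torsion parameters}

We now prove Theorem \ref{tt}. If no $e_i$ is torsion, it follows from Theorems \ref{ct} and \ref{ait}. If two of the $\ep_a$ are torsion, then all three are, and suitable powers $T_1^n,\dots,T_N^n$ are central in $\cD$. It remains to treat the case where $\ep_a$ has exact order $n\ge2$ modulo $\Gamma$ and the other two parameters are not torsion. Then $H_a^{(k)}$ is defined for all $k$. We will show that, in a suitable normalization, the algebra $\mathcal B$ generated by these operators contains $N$ independent elements.

We are free to reorder the particles and to change the constant $c$ in $[x]$. Indeed, the $A^\mu$, $\mu\in\Z^N$, form a $\cK$-basis of $\cD$, and by \eqref{aa},
$$A_iA_j=\frac{\omega(x_i-x_j)}{\omega(x_j-x_i)}\,A_jA_i,\qquad i\ne j.$$
These relations depend neither on the order nor on $c$. So there is an automorphism of $\cD$ that fixes $\cK$ and takes the old $A_i$ to the new ones. The functions $A_iB_i$ in \eqref{dia} are independent of the order. Changing $c$ multiplies them by a common constant, because $\ep_a^2-\ep_b\ep_d$ is symmetric in the three parameters. Hence the automorphism takes $H$ and $\hat H$ to multiples of their new versions.

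We put the particles of species $a$ first, and choose $c$ so that
\begin{equation}\label{per}
[x+n\ep_a]=\pm[x].
\end{equation}
We argue by induction on $N$. If $b_1=a$, the induction step is given by \eqref{top} and Lemma \ref{il}. So let $b_1=b\ne a$. Then species $a$ is absent, and all the operators \eqref{def} are defined. Put $h_l=H_b^{(l)}$, and define $\pi_K$ by
$$h(u)=\sum_{l\ge0}h_lu^l=\exp\Big(-\sum_{K\ge1}\frac{\pi_Ku^K}K\Big).$$

\begin{lemma}\label{bl}
The algebra $\mathcal B$ is generated by the $\pi_K$ with $n\nmid K$. The same holds for $\mathcal B'$ and the $\pi'_K$.
\end{lemma}

\begin{proof}
Regard \eqref{wr} as a linear system for the series $h(u)$. By \eqref{per}, its solutions can be multiplied by power series in $u^n$ with coefficients in $\C[h_1,h_2,\dots]$. Hence
$$g(u)=\sum_lg_lu^l=\exp\Big(-\sum_{n\nmid K}\frac{\pi_Ku^K}K\Big)$$
is a solution too. Since $[K\ep_b]\ne0$, each $H_a^{(K)}$ is a polynomial in the $g_l$.

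Conversely, let $n\nmid K$. Then $[K\ep_a]\ne0$, so $g_K\in\mathcal B[g_1,\dots,g_{K-1}]$. Now $g_1,\dots,g_{K-1}$ and $g_K+\pi_K/K$ are polynomials in the $\pi_j$ with $j<K$ and $n\nmid j$. By induction, $\pi_K\in\mathcal B$. The argument also applies to the primed system.
\end{proof}

We extend $\cD$ by allowing formal Laurent series in $T_1^{-1}$. By \eqref{top}, $h_1=-T_1+O(1)$ is then invertible. The closure of the algebra generated by $h_1^{-1}$ and the $h_l$ is commutative. Its elements of the form $Y=T_1+O(1)$ are invertible in it, and the map
$$Y\mapsto-\sum_{l\ge1}h_lY^{1-l}$$
preserves the set of such elements. Since $h_l=O(T_1)$, this map strictly lowers the degree of differences. It thus has a fixed point $Y$, which satisfies $\sum_{l\ge0}h_lY^{-l}=0$.

Write $h(u)=(1-uY)\sum_l\tilde h_lu^l$. By \eqref{top},
$$\tilde h_l=\sum_{j\le l}h_jY^{l-j}=-\sum_{j>l}h_jY^{l-j}=h_l'+O(T_1^{-1}).$$
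Taking logarithms gives $\pi_K=Y^K+\pi_K'+O(T_1^{-1})$. It follows that
$$\pi_k^{\,n}\,\pi_{k+n}-\pi_{k+n+nk}=n\,\pi_k'\,T_1^{n(k+1)}+O\big(T_1^{n(k+1)-1}\big).$$
If $n\nmid k$, the left side lies in $\mathcal B$ by Lemma \ref{bl}. So does $\pi_1=T_1+O(1)$. By the induction hypothesis and Lemma \ref{bl}, some $N-1$ of the $\pi'_k$ with $n\nmid k$ are algebraically independent. Lemma \ref{il} completes the proof of Theorem \ref{tt}.

\section{Non-relativistic limit}

To prove Theorem \ref{nt}, take $[x]=\sigma(x)$ and $\ep_a=\hbar\alpha_a$, so that $e_i=\hbar\beta_i$. Let $\mathcal W$ be the ring of differential operators with coefficients in $\cK$. We expand our operators in $\mathcal W((\hbar))$, using $T_i=\exp(\hbar\beta_i\partial_i)$. From
$$\psi_{b_j}(z)=1+\hbar^2\,\frac{\alpha_1\alpha_2\alpha_3}{\beta_j}\,\wp(z)+O(\hbar^3)$$
we get, with $P=\sum_i\partial_i$,
$$H=\sum_i\frac1{[e_i]}+P+\hbar\cL+O(\hbar^2),\qquad
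\hat H=\sum_i\frac1{[e_i]}-P+\hbar\cL+O(\hbar^2).$$

Let $\mathcal C$ be the $\C((\hbar))$-algebra generated by $\hat H$ and the $H_1^{(k)}$. It is commutative by Theorem \ref{ct}. The constant terms of the elements of $\mathcal C\cap\mathcal W[[\hbar]]$ form a commutative algebra $\mathcal C_0\subset\mathcal W$. It contains the lowest coefficient of every element of $\mathcal C$, and in particular $P$ and $\cL$. We must show that $\mathcal C_0$ is large enough. We do this by counting, which avoids computing any limits.

\begin{lemma}\label{gl}
There is $\gamma>0$ such that, for all large $n$, the operators of order less than $n$ in $\mathcal C_0$ span a space of dimension at least $\gamma n^N$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the algebra of series $\sum_{j\ge0}\hbar^jD_j$ with $D_j$ of order at most $j$. Sending such a series to the sum of the order $j$ symbols of the $D_j$ defines a homomorphism
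$$\symb:\mathcal R\to\cK[[p_1,\dots,p_N]],$$
which kills $\hbar$. As $\hbar\to0$, we have $\chi_{1b}\to1$ and $w_{1b}(n)\to(-1)^n\binom{\alpha_1/\alpha_b}{n}$. Thus $H_1^{(k)}\in\mathcal R$ and
$$\sum_{k\ge0}u^k\symb H_1^{(k)}=\prod_{i=1}^N\big(1-u\exp(\beta_ip_i)\big)^{\alpha_1/\beta_i}.$$
Taking the logarithm and then linear combinations, we find polynomials $L_k$ in the $H_1^{(j)}$, with constant coefficients, such that
$$\symb L_k=\sum_i\frac{(\exp(\beta_ip_i)-1)^k}{\beta_i}=s_k+\text{terms of higher degree}.$$
Here $s_k=\sum_i\beta_i^{k-1}p_i^k$. The Jacobian of $s_1,\dots,s_N$ is a non-zero multiple of the Vandermonde determinant in the $\beta_ip_i$, so these polynomials are algebraically independent.

Consider the elements
$$\hbar^jL_1^{\lambda_1}\dotsm L_N^{\lambda_N},\qquad j+\sum_kk\lambda_k<n,$$
with $j,\lambda_k\ge0$. For large $n$ there are at least $\gamma n^{N+1}$ of them, with $\gamma>0$ independent of $n$. We claim that they are linearly independent modulo $\hbar^n$. Write a non-trivial combination as $\hbar^{j_0}M$, where $j_0$ is the least $j$ that occurs. By the independence of the $s_k$, the series $\symb M$ has a non-zero term of some degree $d<n-j_0$. So the coefficient of $\hbar^d$ in $M$ is non-zero, which proves the claim.

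Filter the span of these elements by powers of $\hbar$. For some $j<n$, the $j$th graded piece has dimension at least $\gamma n^N$. Taking the coefficient of $\hbar^j$ embeds it into $\mathcal C_0$, and the image consists of operators of order at most $j$.
\end{proof}

The principal symbol $s(x,p)$ of an element of $\mathcal C_0$ is independent of $x$; compare \cite[\S3]{ceo}. Indeed, commutation with $\cL$ gives $\sum_i\beta_ip_i\,\partial s/\partial x_i=0$. For $p$ outside a countable union of hyperplanes, the complex line spanned by $(\beta_ip_i)_i$ is dense in $(\C/\Gamma)^N$. So $s(\cdot,p)$ is constant for such $p$, and hence for all $p$.

By Lemma \ref{gl}, these symbols have at least $\gamma n^N$ distinct lexicographically leading monomials of degree less than $n$. For large $n$, the exponent vectors cannot all lie in a hyperplane. So there are $N$ symbols with linearly independent leading exponents, and these are algebraically independent. The symbols of $P$ and $\cL$ are also algebraically independent, so they can be extended to a transcendence basis consisting of symbols of elements of $\mathcal C_0$. This proves Theorem \ref{nt}.

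\appendix
\section{Relation to the two-species operators}\label{app}

In this appendix, $[x]_n=[x;\delta]_n$. The operators of \cite{hlnr} are
$$H_{m,r}^{(k)}=\sum_{|\mu|+|I|=k}C_{\mu,I}\prod_{i=1}^mT_{x_i}^{\mu_i\delta}\prod_{j\in I}T_{y_j}^{-\kappa},$$
where $\mu\in\Z_{\ge0}^m$, $I\subseteq\{1,\dots,r\}$, $T_x^e$ is the shift $x\mapsto x+e$, and
\begin{multline*}
C_{\mu,I}=(-1)^{|I|}\prod_{i<j}\frac{[x_i-x_j+(\mu_i-\mu_j)\delta]}{[x_i-x_j]}
\prod_{i,j=1}^m\frac{[x_i-x_j+\kappa]_{\mu_i}}{[x_i-x_j+\delta]_{\mu_i}}
\prod_{i\in I,\,j\notin I}\frac{[y_i-y_j-\delta]}{[y_i-y_j]}\\
\times\prod_{i=1}^m\Bigg(\prod_{j\in I}\frac{[x_i-y_j-\kappa]}{[x_i-y_j+\mu_i\delta]}
\prod_{j\notin I}\frac{[x_i-y_j-\delta]}{[x_i-y_j+(\mu_i-1)\delta]}\Bigg).
\end{multline*}
Take $(\ep_1,\ep_2)=(\delta,-\kappa)$. Order the variables as $y_1,\dots,y_r,x_1,\dots,x_m$, with the $x_i$ of species $1$ and the $y_j$ of species $2$. Let $G_e$ be a non-zero meromorphic solution of $G_e(z+e)=[z]G_e(z)$, and put
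$$g=\prod_{j<i}\frac{G_\delta(x_i-x_j+\delta-\kappa)}{G_\delta(x_i-x_j+\delta)}
\prod_{j<i}\frac{G_{-\kappa}(y_i-y_j+\delta-\kappa)}{G_{-\kappa}(y_i-y_j-\kappa)}
\prod_{i,j}[x_i-y_j-\kappa].$$
We claim that
\begin{equation}\label{gauge}
H_2^{(k)}=g^{-1}H_{m,r}^{(k)}\,g.
\end{equation}
The one-particle factors are $[\kappa]_{\mu_i}/[\delta]_{\mu_i}$ and $(-1)^{|I|}$ on both sides. For each pair of particles, we divide the factor in \eqref{def} by the factor in $C_{\mu,I}$.

\begin{itemize}
\item For $z=x_i-x_j$ with $j<i$, the factor in \eqref{def} is
$$\frac{[z+\kappa]_{\mu_i}[z+\delta-\kappa-\mu_j\delta]_{\mu_i}}{[z+\delta]_{\mu_i}[z-\mu_j\delta]_{\mu_i}}.$$
Using $[-y]_n=(-1)^n[y-(n-1)\delta]_n$, the quotient is
$$\frac{[z]}{[z+(\mu_i-\mu_j)\delta]}\cdot
\frac{[z+\delta-\kappa-\mu_j\delta]_{\mu_i}\,[z-\mu_j\delta]_{\mu_j}}{[z+\delta-\kappa-\mu_j\delta]_{\mu_j}\,[z-\mu_j\delta]_{\mu_i}}.$$

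\item For $z=y_i-y_j$ with $j<i$, the quotient is $[z+\delta-\kappa]/[z-\kappa]$ if only $i$ is in $I$. It is $[z]/[z+\delta]$ if only $j$ is in $I$, and $1$ otherwise.

\item For $z=x_i-y_j$, the factor in \eqref{def} is $1$ if $j\in I$, and otherwise
$$\prod_{s=0}^{\mu_i-1}\psi_2(z+s\delta)=\frac{[z-\delta][z+\mu_i\delta-\kappa]}{[z+(\mu_i-1)\delta][z-\kappa]}.$$
The quotients are $[z+\mu_i\delta]/[z-\kappa]$ and $[z+\mu_i\delta-\kappa]/[z-\kappa]$, respectively.
\end{itemize}

In each case, the quotient equals the shifted value of the corresponding factor of $g$ divided by its unshifted value. This proves \eqref{gauge}, and Corollary \ref{cor} follows from Theorem \ref{ait}.

\end{document}
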